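# Weighted MinHash without the tiling: a short proof and a scale-free bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiani's DartMinHash theorem says that $k$ independent weighted minhashes of a vector with $n$ nonzero entries and total weight $W$ can be computed in expected time $O(k\log k+n\log(W+1/W))$. Its proof rests on a two-level tiling of the weight–rank plane and a case analysis of the tiles visited. We give a short proof that needs neither. For each coordinate we generate one pool of darts, of expected size one, and find the remaining darts by walking along lines. Changing one probability distribution in this proof reduces the logarithm in $W$ to a double logarithm. A separate short argument removes it altogether, giving expected time $O(k\log k+n)$.

## 1. Introduction

A *weighted set* is a nonzero vector $x\in\mathbb R_{\ge0}^d$, given as the list of its nonzero entries. Write $n=\|x\|_0$ and $W=\|x\|_1$. A *minhash* is a random function $h$ such that, for all weighted sets $x,y$,

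$$\Pr[h(x)=h(y)]=J(x,y):=\frac{\sum_i\min(x_i,y_i)}{\sum_i\max(x_i,y_i)}.$$

**Theorem 1** (Christiani [3]). *Assume access to a constant-time fully random hash function. For every $k\ge1$ there are mutually independent minhashes $h_1,\dots,h_k$ and an algorithm that, given any weighted set $x$, computes $h_1(x),\dots,h_k(x)$ in expected time*

$$O\big(k\log k+n\log(W+1/W)\big).$$

### Previous work

Consistent weighted sampling, due to Manasse, McSherry and Talwar [11] and improved by Ioffe [8], takes time $O(kn)$. Throwing random darts until one lands under $x$ also gives a minhash [2, 14]. That method needs upper bounds on the weights in advance, and both it and its later refinement [10] are suited to dense data.

Ertl's BagMinHash [5] works with discretized weights. It generates Poisson processes by exponential gaps, distributes their points randomly among $k$ registers, and stops when no register can change. We use these three ideas, together with Christiani's view of darts as a Poisson process in weight and rank.

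Time $O(k\log k+n)$ is known for related problems: unweighted sets with dependent hash values [4], and the different "probability Jaccard" similarity, which agrees with $J$ on unweighted sets [13]; see also [6]. For exact, independent minhashes of arbitrary real weights, Theorem 1 is the best bound I know with additive dependence on $k$ and $n$, and the proof in [3] is the only one I know.

### What is new

The main contribution is a simpler proof of Theorem 1, contained entirely in Section 2.

The difficulty in the theorem is to list the low-ranked darts under $x$ quickly, from a single dart configuration that serves inputs of every scale. The proof in [3] cuts the weight–rank plane into a two-parameter family of regions, and cuts each region into a two-parameter family of cells. It traverses them with five nested loops per coordinate and counts the visited cells in four cases. It then sums the counts using concavity and a further three-case estimate.

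We cut only the rank axis, into rows. This leaves infinitely many rows of low rank to inspect. However, we can remove an initial segment from every row so that the removed segments together contain one dart in expectation. We generate these darts all at once, after which all sufficiently low rows can be skipped. Counting the remaining rows needs only the inequality $\log_2z\le z$. The collision argument and the final union bound are the standard ones, as in [3].

The same proof gives expected time $O(k\log k+n\log(2+|\log W|))$; see the remark ending Section 2. Section 3, which is not needed for Theorem 1, goes further.

**Theorem 2.** *Theorem 1 holds with expected time $O(k\log k+n)$.*

To my knowledge both improved bounds are new.

### Model and standard facts

As in [3, 8], we compute with real numbers. Arithmetic, floors, logarithms and powers take unit time. The hash function $H$ maps distinct keys to independent uniform numbers in $(0,1)$. Each key $K$ thus names a reproducible random *stream* $H(K,1),H(K,2),\dots$. Exponential, geometric and Poisson(1) variables can be drawn from a stream in constant expected time. We use no preprocessing and no bounds on the weights.

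We use the following textbook facts about Poisson processes [9].

- The partial sums of independent exponential variables of rate $\lambda$ form a Poisson process of rate $\lambda$ on $(0,\infty)$.
- A Poisson process of finite total intensity $\mu$ consists of a Poisson($\mu$) number of independent points, each distributed in proportion to the intensity.
- The restrictions of a Poisson process to disjoint sets are independent Poisson processes.
- Giving the points independent, identically distributed marks yields a Poisson process on the product space. In particular, a random colouring splits a Poisson process into independent ones.

## 2. Proof of Theorem 1

### The hash functions

Put $t=k\ln(2k)$ and $\lambda_\ell=4^\ell t$. For each coordinate $i$ and each *level* $\ell\in\mathbb Z$, let *row* $(i,\ell)$ be an independent Poisson process of rate $\lambda_\ell$ on $(0,\infty)$. Its points are called *darts*. Each dart independently receives a uniform *colour* in $\{1,\dots,k\}$ and a uniform *rank* in $(\ell,\ell+1)$.

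A dart at position $w$ in row $(i,\ell)$ has *location* $(i,w)$. It is *under $x$* if its location lies in

$$S_x=\{(i,w):0<w\le x_i\}.$$

Define

$$h_j(x)=\text{the least rank of a dart of colour $j$ under $x$}.$$

This minimum exists almost surely. There are infinitely many such darts, but only finitely many below any given rank, because $\sum_{\ell\le m}\lambda_\ell W<\infty$ for every $m$.

The colour classes are independent, so the functions $h_1,\dots,h_k$ are independent. Ranks are almost surely distinct. Hence $h_j(x)=h_j(y)$ exactly when the lowest-ranked dart of colour $j$ in $S_x\cup S_y$ lies in $S_x\cap S_y$. The darts in $S_x\cup S_y$ have uniform locations, independent of their ranks and colours. So this event has probability

$$\frac{|S_x\cap S_y|}{|S_x\cup S_y|}=J(x,y),$$

where $|\cdot|$ denotes total length.

### Generating the darts

Let $p_\ell=2^{-|\ell|}/3$. This is a probability distribution on $\mathbb Z$: take $0$ with probability $1/3$, and otherwise a geometric variable on $\{1,2,\dots\}$ of parameter $1/2$ with a random sign. Set $c_\ell=p_\ell/\lambda_\ell$. Since $p_{\ell-1}\ge p_\ell/2$,

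$$c_{\ell-1}\ge2c_\ell. \tag{1}$$

Cut row $(i,\ell)$ into its *head* $(0,c_\ell]$ and its *tail* $(c_\ell,\infty)$. The head contains $p_\ell$ darts in expectation. So **all the heads of coordinate $i$ together contain one dart in expectation**. By the facts above, the following procedures generate the rows with exactly the right joint distribution.

- **Pool$(i)$** generates all heads of coordinate $i$, using the stream with key $i$. Draw a Poisson(1) number of darts. Give each a level $\ell$ drawn from $p$ and a uniform position in $(0,c_\ell]$.
- **Tail$(i,\ell)$** generates one tail, using the stream with key $(i,\ell)$. Start at $c_\ell$ and move right by exponential gaps of rate $\lambda_\ell$, placing a dart after each gap. Stop on passing $x_i$.

Each dart's colour and rank are drawn from the same stream when the dart is created. The input determines only how much of each stream is read, so all inputs see the same darts.

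### The algorithm

Keep registers $R_1,\dots,R_k$, initially $\infty$. Whenever a generated dart is under $x$, *record* it: if it has colour $j$ and rank $r$, set $R_j\leftarrow\min(R_j,r)$. Let $L=\lceil\log_4(1/W)\rceil$, so that

$$t\le\lambda_LW<4t. \tag{2}$$

> **Down.** For each $i$ with $x_i>0$, run Pool$(i)$, and then run Tail$(i,\ell)$ for $\ell=L,L-1,\dots$ as long as $c_\ell<x_i$.
>
> **Up.** For $\ell=L+1,L+2,\dots$: if every register is below $\ell$, output the registers and stop. Otherwise run Tail$(i,\ell)$ for each $i$ with $x_i>0$.

By (1), every tail of level at most $L$ that Down skips has $c_\ell\ge x_i$, so it contains no dart under $x$. Therefore, when Up performs its test at $\ell$, every dart under $x$ of rank below $\ell$ has been recorded. If the test succeeds, then $R_j=h_j(x)$ for all $j$.

### The running time

The pools take expected time $O(n)$. A call to Tail takes constant time, plus constant time per dart recorded.

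*Down.* By (1), Tail$(i,L-m)$ is called only if $2^mc_L<x_i$. This implies

$$m<\log_2(\lambda_Lx_i)+\log_2(1/p_L)\le\lambda_Lx_i+\log_2(1/p_L).$$

Summing over $i$ and using (2), there are at most $4t+n(1+\log_2(1/p_L))$ calls. The expected number of darts they record is at most $\sum_{\ell\le L}\lambda_\ell W<6t$.

*Up.* For $s\ge0$, let $A_s$ be the event that some colour has no dart of level $L+s$ under $x$. By (2) and a union bound,

$$\Pr[A_s]\le k\,e^{-4^st/k}=k(2k)^{-4^s}\le2^{-4^s}. \tag{3}$$

Level $L+s+1$ is scanned only if $A_s$ occurs. Scanning it and performing the next test costs $O(n+k+N_s)$, where $N_s$ is the number of darts of that level under $x$. Different levels are independent, so $N_s$ is independent of $A_s$. By (2), $\mathbb EN_s<4^{s+2}t$. The expected cost of Up is therefore

$$O(k)+\sum_{s\ge0}2^{-4^s}\,O(n+k+4^st)=O(n+t).$$

The total expected time is

$$O\big(t+n+n\log(1/p_L)\big). \tag{4}$$

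Finally, $t=O(k\log k+1)$ and $\log_2(1/p_L)\le|L|+2=O(\log(W+1/W))$. This proves Theorem 1. ∎

**Remark (a double logarithm).** The proof of (4) used only that $p$ is a positive probability distribution, that it can be evaluated and sampled in constant time, and that $p_{\ell-1}\ge p_\ell/2$. These conditions also hold for

$$p_m=p_{-1-m}=\frac1{(m+2)(m+3)}\qquad(m\ge0).$$

To sample it, take $m=\lfloor2/U\rfloor-2$ with $U$ uniform in $(0,1)$, and choose between $m$ and $-1-m$ with a fair coin. With this choice, (4) becomes $O(k\log k+n\log(2+|\log W|))$.

## 3. Removing the dependence on the total weight

We keep the distribution of the rows and the definition of $h_j$, and change only how the rows are generated. In place of the pool, we generate the first gaps of the rows so that a constant fraction of the levels certify that all lower rows can be skipped.

The construction uses coupling from the past [12] to evaluate a stationary chain locally, as in [1]. The chain is a variant of the exponential autoregressive process of Gaver and Lewis [7]. No result from these papers is needed.

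Fix a coordinate $i$ and omit it from the notation. Write Exp for the exponential distribution of mean one, and $a^\pm=\max(\pm a,0)$. For each $\ell\in\mathbb Z$, use a separate stream to draw two independent variables: $Z_\ell\sim\mathrm{Exp}$, and $D_\ell$, the difference of two independent Exp variables. Consider the downward recursion on nonnegative numbers

$$F_\ell=\tfrac12Y_{\ell+1}+D_\ell^-,\qquad B_\ell=\tfrac12Y_{\ell+1}+D_\ell^+,\qquad Y_\ell=\begin{cases}B_\ell&\text{if }B_\ell<1,\\1+Z_\ell&\text{otherwise.}\end{cases} \tag{5}$$

Call $b$ a *barrier* if $D_b\ge1$. Levels are barriers independently, each with probability $1/(2e)$. At a barrier, $Y_b=1+Z_b$ whatever the value of $Y_{b+1}$.

Almost surely there is a barrier above every level, so (5) has a unique solution on $\mathbb Z$. To compute $F_\ell$ and $Y_\ell$, walk up to the first barrier strictly above $\ell$ and run (5) back down. This takes time $O(G_\ell)$, where the distance $G_\ell$ to that barrier is geometric with mean $2e$.

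**Lemma 3.**

(a) *The variables $F_\ell$, $\ell\in\mathbb Z$, are independent and have distribution Exp.*

(b) *If $b$ is a barrier, then $F_{b-m}\ge2^{-m}$ for all $m\ge1$.*

*Proof.* (a) Let $P,Q$ be independent Exp variables. By memorylessness, $2\min(P,Q)$ is Exp and is independent of $Q-P$. Also

$$P=\min(P,Q)+(Q-P)^-,\qquad Q=\min(P,Q)+(Q-P)^+.$$

So if $Y_{\ell+1}$ is Exp and independent of $(D_\ell,Z_\ell)$, then $(F_\ell,B_\ell)$ is distributed as $(P,Q)$. By memorylessness again, so is $(F_\ell,Y_\ell)$. Thus one step of (5) turns an Exp variable and fresh randomness into two independent Exp variables.

Now restart (5) at a level $M$, with a fresh Exp variable in place of $Y_M$, and mark the resulting values with primes. By downward induction, $F'_{M-1},\dots,F'_\ell,Y'_\ell$ are independent Exp variables for every $\ell<M$. On any fixed finite set of levels, $F'$ agrees with $F$ provided there is a barrier above that set and below $M$. The probability of this tends to $1$ as $M\to\infty$, which proves (a).

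(b) We have $Y_b\ge1$, and always $Y_\ell\ge\min(1,Y_{\ell+1}/2)$. Hence $Y_{b-m}\ge2^{-m}$ for $m\ge0$. For $m\ge1$ it follows that $F_{b-m}\ge Y_{b-m+1}/2\ge2^{-m}$. ∎

**Proof of Theorem 2.** Use an independent copy of this construction for each coordinate. Place the first dart of row $(i,\ell)$ at $F_\ell/\lambda_\ell$. Draw the later gaps, and all colours and ranks, from the row's own stream. By Lemma 3(a), the rows have the same joint distribution as in Section 2. So $h_1,\dots,h_k$ are independent minhashes.

Let Row$(i,\ell)$ walk along this row from $0$, recording darts, until it passes $x_i$. Use Row in place of Tail in Up, and replace Down by the following.

> **Down′.** For each $i$ with $x_i>0$, run Row$(i,\ell)$ for $\ell=L,L-1,\dots$. Stop after the first level $b$ that is a barrier and satisfies $\lambda_bx_i\le1$.

By Lemma 3(b), the first dart of a skipped row $(i,b-m)$ has position at least

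$$2^{-m}/\lambda_{b-m}=2^m/\lambda_b>x_i.$$

So Down′ records every dart under $x$ of level at most $L$, and the output is correct as before.

*Cost of Down′.* For coordinate $i$, the number of levels $\ell\le L$ with $\lambda_\ell x_i>1$ is at most $\sum_{\ell\le L}\lambda_\ell x_i$. Below those levels, the expected number of rows scanned until a barrier is reached is $2e$. Computing $(F_L,Y_L)$ takes constant expected time, and each later pair takes one step of (5). Summing over $i$, the expected number of rows scanned is at most $6t+2en$. The expected number of darts recorded is less than $6t$. Hence Down′ takes expected time $O(n+t)$.

*Cost of Up.* The analysis in Section 2 covers everything except computing the first gaps. At level $\ell=L+s+1$ this costs $O(G_\ell)$ per coordinate, and it is paid only if $A_s$ occurs. By Cauchy–Schwarz and (3),

$$\mathbb E[\mathbf 1_{A_s}G_\ell]\le\big(\Pr[A_s]\;\mathbb E[G_\ell^2]\big)^{1/2}=O\big(2^{-4^s/2}\big).$$

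Summing over $s\ge0$ and the $n$ coordinates adds $O(n)$.

The total expected time is $O(n+t)=O(k\log k+n)$. ∎
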